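\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tc}{\mathsf{TC}}
\DeclareMathOperator{\zcl}{\mathsf{zcl}}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Motion planning on surfaces via circle-valued maps]
{Collision-free motion planning on surfaces via circle-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topological complexity $\tc(X)$ counts the continuous rules needed to
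plan motions in a space $X$. We give a short proof of the Cohen--Farber
formula for the topological complexity of the space of $n$ distinct ordered
points on an orientable surface. Earlier proofs in genus at least two use
Totaro's spectral sequence and a lengthy analysis of a quotient algebra.
We replace both by a map from the surface to the circle and one
multiplication in the cohomology of a product of surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a path-connected space, thought of as the set of states of a
mechanical system. To plan motions in $X$ is to choose, for each pair of
states, a path from the first to the second. Such a choice can rarely be
made continuously on all of $X\times X$, and Farber \cite{Fa03} proposed
counting the continuous rules that it requires.

\begin{defn}
The \emph{topological complexity} $\tc(X)$ is the least number of open sets
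covering $X\times X$ on each of which the endpoint map
$X^{[0,1]}\to X\times X$, $\gamma\mapsto(\gamma(0),\gamma(1))$, has a
continuous section. Thus a point has topological complexity $1$.
\end{defn}

If the system consists of $n$ labeled particles that move in $X$ and may
not collide, its states form the configuration space
\[
F(X,n)=\{(x_1,\dots,x_n)\in X^{\times n}\mid x_i\ne x_j
\text{ whenever } i\ne j\}.
\]
This note gives a new proof of the following result of Cohen and Farber
\cite{CF}.

\begin{theo}
Let $\Sigma_g$ be the closed connected orientable surface of genus $g$, and
let $n\ge1$. Then
\[
\tc(F(\Sigma_g,n))=\begin{cases}
3&\text{if $g=0$ and $n\le 2$,}\\
2n-2&\text{if $g=0$ and $n\ge 3$,}\\
2n+1&\text{if $g=1$,}\\
2n+3&\text{if $g\ge 2$.}
\end{cases}
\]
\end{theo}

The tools are collected in \S\ref{sec:prelim}. We treat the sphere in
\S\ref{sec:sphere}, the torus in \S\ref{sec:torus}, and the remaining
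genera in \S\ref{sec:high}. Punctured surfaces, for which \cite{CF} uses
mixed Hodge theory, take only a few more lines in \S\ref{sec:punctures}.

The difficult part of the theorem is the lower bound for $g\ge2$. One must
show that a product of $2n+2$ classes on
$\Sigma_g^{\times n}\times\Sigma_g^{\times n}$ stays nonzero when the
collisions are removed. In \cite{CF}, Totaro's theorem \cite{To} turns this
into a question about the quotient of $H^*(\Sigma_g^{\times n})$ by the
ideal of the diagonal classes. The treatment of that quotient in \cite{CF}
has a gap; see \cite[\S4]{Co}. Gonz\'alez and Guti\'errez \cite{GG} gave a
complete proof through a detailed analysis of the relations in a further
quotient, and Cohen \cite[\S4]{Co} outlined another using a Gr\"obner basis.

We avoid the quotient altogether. Given a map $f\colon\Sigma_g\to S^1$,
particles whose images under $f$ are the consecutive vertices of a regular
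$n$-gon cannot collide. This condition defines one fiber of a map
$\Sigma_g^{\times n}\to(S^1)^{\times(n-1)}$, so the pullback of the top
class of the torus is supported away from all collisions. Multiplication
by such classes tests for nonvanishing on the configuration space, and the
test is carried out in the cohomology of a product of surfaces.

As far as we know, this step (Lemma~\ref{lem:support} and its use in
Theorem~\ref{thm:high}) is new. The other ingredients are not. The product
of $2n+2$ classes, the differences $u_j-u_1$, the splittings in genus zero
and one, and the plan for the upper bounds come from \cite{CF}. In genus
zero and one we obtain the lower bound by restricting to a pair of tori.
This device goes back to Farber's work on graphs \cite{Fa05}; see Knudsen
\cite[Prop.~2.2]{Kn}. The particular tori we use appear, in a
group-theoretic argument, in the work of Bianchi and Recio-Mitter
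\cite[\S4]{BR}.

\section{Preliminaries}\label{sec:prelim}

By a \emph{surface} we mean $\Sigma_g\smallsetminus Q_m$, where $Q_m$ is a
set of $m\ge0$ points. It is \emph{punctured} if $m\ge1$. We let $F(S,0)$
be a point. Write $\hdim X\le d$ if $X$ is homotopy equivalent to a finite
CW complex of dimension at most $d$.

Let $X$ and $Y$ be connected manifolds of finite homotopy type. Cohomology
has coefficients in a field $\k$, and we identify $H^*(X\times X)$ with
$H^*(X)\otimes H^*(X)$, so that
$(u\otimes v)(u'\otimes v')=(-1)^{|v||u'|}uu'\otimes vv'$.
A \emph{zero-divisor} is a class on $X\times X$ that restricts to zero on
the diagonal. For example, each $u\in H^*(X)$ gives the zero-divisor
\[
\bar u=u\otimes1-1\otimes u.
\]
The largest number of zero-divisors with nonzero product is denoted
$\zcl(X;\k)$. By \cite[Thms.~3, 4, 7, 11]{Fa03}, $\tc$ is a homotopy
invariant, and
\begin{gather}
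\tc(X)\le 2d+1\quad\text{if }\hdim X\le d,\label{eq:dim}\\
\tc(X\times Y)\le\tc(X)+\tc(Y)-1,\label{eq:prod}\\
\tc(X)\ge\zcl(X;\k)+1.\label{eq:zcl}
\end{gather}
Also $\tc(S^1)=2$ and $\tc(S^2)=3$, by \cite[Thm.~8]{Fa03}. Zero-divisors
pull back to zero-divisors, so the K\"unneth theorem gives
\begin{equation}\label{eq:add}
\zcl(X\times Y;\k)\ge\zcl(X;\k)+\zcl(Y;\k).
\end{equation}

We need the following standard dimension estimate.

\begin{lemma}\label{lem:dim}
For a surface $S$ and $n\ge1$, we have $\hdim F(S,n)\le n+1$. If $S$ is
punctured, then $\hdim F(S,n)\le n$.
\end{lemma}

\begin{proof}
Let $E\to B$ be a bundle of manifolds with fiber $L$, where $\hdim B\le p$
and $\hdim L\le q$. We claim that $\hdim E\le p+q$. After pulling back
along a homotopy equivalence, we may assume that $B$ is a finite complex of
dimension at most $p$. Build $B$ one cell at a time. Bundles over discs are
trivial, so attaching a $k$-cell to the base attaches $D^k\times L$ to the
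total space along $S^{k-1}\times L$. Up to homotopy equivalence, we may
replace $L$ and the part already built by finite complexes, and the
attaching map by a cellular map. The new cells then have dimension at most
$k+q\le p+q$, which proves the claim.

For $n\ge2$, the Fadell--Neuwirth theorem \cite{FN} says that forgetting
the last point is a bundle $F(S,n)\to F(S,n-1)$ whose fiber is $S$ with
$n-1$ points removed. A punctured surface is homotopy equivalent to a
finite graph, and $\hdim S\le2$ in any case. The lemma follows by induction
on $n$.
\end{proof}

For $u\in H^*(S)$, let $u_j$ be the pullback of $u$ under the $j$-th
coordinate projection. We use this notation on both $S^{\times n}$ and
$F(S,n)$.

\begin{lemma}\label{lem:tori}
If a surface $S$ contains oriented simple closed curves $A$ and $B$ that
are linearly independent in $H_1(S;\k)$, then $\zcl(F(S,n);\k)\ge2n$.
\end{lemma}

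\begin{proof}
Choose $a,b\in H^1(S)$ with $a(A)=b(B)=1$ and $a(B)=b(A)=0$. Take $n$
disjoint parallel copies $A_1,\dots,A_n$ of $A$, and likewise
$B_1,\dots,B_n$ of $B$. These give inclusions of tori
\[
\alpha\colon A_1\times\dots\times A_n\to F(S,n),\qquad
\beta\colon B_1\times\dots\times B_n\to F(S,n).
\]
The classes $\alpha^*a_j$ are the standard generators for the first torus,
the classes $\beta^*b_j$ are those for the second, and
$\alpha^*b_j=\beta^*a_j=0$. Therefore
\[
(\alpha\times\beta)^*\prod_{j=1}^n\bar a_j\bar b_j
=\pm\,\alpha^*(a_1\cdots a_n)\otimes\beta^*(b_1\cdots b_n)\ne0.\qedhere
\]
\end{proof}

\section{Genus zero}\label{sec:sphere}

The bundle $F(S^2,2)\to S^2$ has contractible fiber. Hence
$\tc(F(S^2,n))=\tc(S^2)=3$ for $n\le2$.

\begin{theorem}\label{thm:sphere}
If $n\ge3$, then $\tc(F(S^2,n))=2n-2$.
\end{theorem}

\begin{proof}
Identify $S^2$ with $\C\cup\{\infty\}$, and put
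$P=\C\smallsetminus\{0,1\}$. Given a configuration $x$, let $\gamma$ be the
M\"obius transformation sending $x_1,x_2,x_3$ to $0,1,\infty$. The map
$x\mapsto(\gamma,(\gamma x_4,\dots,\gamma x_n))$ is a homeomorphism onto
$\PSL(2,\C)\times F(P,n-3)$. Thus
\[
F(S^2,n)\simeq\SO(3)\times F(P,n-3).
\]

For a connected Lie group $G$, one has $\tc(G)=\cat(G)\le\dim G+1$, where
$\cat$ is the unreduced Lusternik--Schnirelmann category
\cite[Lem.~8.2]{Fa04}. So \eqref{eq:dim}, \eqref{eq:prod} and
Lemma~\ref{lem:dim} give
\[
\tc(F(S^2,n))\le4+\bigl(2(n-3)+1\bigr)-1=2n-2.
\]

Now take $\k=\Z_2$. Since $\SO(3)\cong\R P^3$, there is a class
$w\in H^1(\SO(3))$ with $w^3\ne0$. The component of $\bar w^3$ in bidegree
$(3,0)$ is $w^3\otimes1$, so $\zcl(\SO(3);\Z_2)\ge3$. Lemma~\ref{lem:tori},
applied to small circles about $0$ and $1$, gives
$\zcl(F(P,n-3);\Z_2)\ge2(n-3)$. By \eqref{eq:zcl} and \eqref{eq:add},
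$\tc(F(S^2,n))\ge3+2(n-3)+1=2n-2$.
\end{proof}

\section{Genus one}\label{sec:torus}

\begin{theorem}\label{thm:torus}
For the torus $T=\R^2/\Z^2$ and $n\ge1$, we have $\tc(F(T,n))=2n+1$.
\end{theorem}

\begin{proof}
The map $x\mapsto(x_1,(x_2-x_1,\dots,x_n-x_1))$ is a homeomorphism
\[
F(T,n)\cong S^1\times S^1\times F(T\smallsetminus\{0\},n-1).
\]
By \eqref{eq:dim}, \eqref{eq:prod} and Lemma~\ref{lem:dim}, we get
$\tc(F(T,n))\le2+2+(2n-1)-2=2n+1$. The opposite inequality follows from
\eqref{eq:zcl} and Lemma~\ref{lem:tori}, applied to the two coordinate
circles of $T$.
\end{proof}

\section{Higher genus}\label{sec:high}

Let $\Sigma=\Sigma_g$ with $g\ge2$. Abbreviate $M=\Sigma^{\times n}$ and
$F=F(\Sigma,n)$, an open subset of $M$, and take $\k=\Q$. For
$u\in H^1(\Sigma)$, put
\[
D(u)=(u_2-u_1)(u_3-u_1)\cdots(u_n-u_1)\in H^{n-1}(M).
\]

\begin{lemma}\label{lem:support}
If $u$ is an integral class, then $D(u)$ restricts to zero on an open set
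$V_u\subset M$ with $F\cup V_u=M$.
\end{lemma}

\begin{proof}
For $n=1$, take $V_u=\emptyset$. Let $n\ge2$. Since $\R/\Z$ is a $K(\Z,1)$,
there is a map $f\colon\Sigma\to\R/\Z$ pulling the generator of
$H^1(\R/\Z)$ back to $u$. Define
\[
\Phi\colon M\to(\R/\Z)^{n-1},\qquad
\Phi(x)=\bigl(f(x_2)-f(x_1),\dots,f(x_n)-f(x_1)\bigr).
\]
The standard degree-one classes of the target pull back to the classes
$u_j-u_1$. Thus $D(u)$ is the pullback of the top class of the torus. That
class vanishes on the complement of the point
$t=(\frac1n,\frac2n,\dots,\frac{n-1}n)$, so $D(u)$ vanishes on
$V_u=M\smallsetminus\Phi^{-1}(t)$. If $x\notin V_u$, then the values
$f(x_j)=f(x_1)+\frac{j-1}n$, $1\le j\le n$, are distinct, and hence
$x\in F$.
\end{proof}

\begin{theorem}\label{thm:high}
If $g\ge2$ and $n\ge1$, then $\tc(F(\Sigma,n))=2n+3$.
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:dim} together with Lemma~\ref{lem:dim}.

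Let $\omega\in H^2(\Sigma)$ be the orientation class. Two handles of
$\Sigma$ provide integral classes $a,b,c,d\in H^1(\Sigma)$ with
$ab=cd=\omega$ and $ac=ad=bc=bd=0$. We have
\begin{align*}
\bar a\bar b&=\omega\otimes1+1\otimes\omega-a\otimes b+b\otimes a,\\
\bar c\bar d&=\omega\otimes1+1\otimes\omega-c\otimes d+d\otimes c,
\end{align*}
and therefore
\begin{equation}\label{eq:two}
\bar a\bar b\bar c\bar d=2\,\omega\otimes\omega,\qquad
(a\otimes b)\,\bar a\bar b=(a\otimes b)(b\otimes a)=\omega\otimes\omega.
\end{equation}
Consider the product of $2n+2$ zero-divisors
\[
z=\bar a_1\bar b_1\bar c_1\bar d_1\prod_{j=2}^n\bar a_j\bar b_j
=2(\omega_1\otimes\omega_1)\prod_{j=2}^n\bar a_j\bar b_j
\in H^*(M\times M).
\]
Since $\omega_1a_1=\omega_1b_1=0$, we have
$\omega_1D(a)=\omega_1a_2\cdots a_n$ and
$\omega_1D(b)=\omega_1b_2\cdots b_n$. Using \eqref{eq:two} in each
coordinate $j\ge2$, we find
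\begin{equation}\label{eq:top}
\begin{aligned}
\bigl(D(a)\otimes D(b)\bigr)\,z
&=\pm2(\omega_1\otimes\omega_1)
  \prod_{j=2}^n(a_j\otimes b_j)\,\bar a_j\bar b_j\\
&=\pm2\,\omega_1\cdots\omega_n\otimes\omega_1\cdots\omega_n\ne0.
\end{aligned}
\end{equation}

Suppose that $z$ restricts to zero on $F\times F$. By
Lemma~\ref{lem:support}, the classes $D(a)\otimes1$, $1\otimes D(b)$ and
$z$ then vanish on the open sets
\[
V_a\times M,\qquad M\times V_b,\qquad F\times F,
\]
respectively, and these sets cover $M\times M$. Each class lifts to
cohomology relative to its open set, so their product lifts to
$H^*(M\times M,M\times M)=0$. This contradicts \eqref{eq:top}.

The restriction of $z$ to $F\times F$ is thus a nonzero product of $2n+2$
zero-divisors, and \eqref{eq:zcl} gives $\tc(F)\ge2n+3$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\begin{remark}
The same test gives the lower bound of Gonz\'alez and Guti\'errez \cite{GG}
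for the sequential topological complexity of $F$. For $s\ge2$, they produce
$s(n+1)$ classes on $F^{\times s}$ that vanish on the diagonal and have
nonzero product. To obtain such classes, let a superscript $(\ell)$ denote
pullback from the $\ell$-th factor of $M^{\times s}$. Place $z$ on the
first two factors, and form
\[
z\,\prod_{\ell=3}^s\Bigl(\bigl(b_1^{(\ell)}-b_1^{(1)}\bigr)
\prod_{j=1}^n\bigl(a_j^{(\ell)}-a_j^{(1)}\bigr)\Bigr).
\]
Multiply by $D(a)\otimes D(b)\otimes\dots\otimes D(b)$. By \eqref{eq:top},
the first two factors reach top degree, which kills the remaining terms
with superscript $(1)$. Each later factor contributes
$D(b)\,b_1a_1\cdots a_n=\pm\omega_1\cdots\omega_n$. The result is nonzero,
and the covering argument above applies with $s+1$ open sets.
\end{remark}

\section{Punctured surfaces}\label{sec:punctures}

The lemmas of \S\ref{sec:prelim} also recover the known values for
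punctured surfaces. These are due to Farber and Yuzvinsky \cite{FY} and
Farber, Grant and Yuzvinsky \cite{FGY} in genus zero, and to Cohen and
Farber \cite{CF} in positive genus.

\begin{theorem}\label{thm:punctured}
For $m,n\ge1$,
\[
\tc(F(\Sigma_g\smallsetminus Q_m,n))=\begin{cases}
1&\text{if $g=0$, $m=1$ and $n=1$,}\\
2n-2&\text{if $g=0$, $m=1$ and $n\ge2$,}\\
2n&\text{if $g=0$ and $m=2$,}\\
2n+1&\text{if $g\ge1$ or $m\ge3$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
In the last case, Lemma~\ref{lem:dim} and \eqref{eq:dim} give the upper
bound. For the lower bound, use \eqref{eq:zcl} and Lemma~\ref{lem:tori}.
The two curves are a meridian and a longitude of a handle if $g\ge1$, and
small circles about two of the punctures if $m\ge3$.

If $g=0$ and $m=2$, division by the first coordinate gives
$F(\C^*,n)\cong\C^*\times F(P,n-1)$, where $P=\C\smallsetminus\{0,1\}$.
Since $\tc(\C^*)=2$ and $\zcl(\C^*;\k)\ge1$, the argument of
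Theorem~\ref{thm:sphere} yields the value $2n$.

If $g=0$ and $m=1$, subtraction of the first coordinate gives
$F(\C,n)\cong\C\times F(\C^*,n-1)$. This is contractible for $n=1$, and the
preceding case applies for $n\ge2$.
\end{proof}

\end{document}
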